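\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aff}{\mathrm{Aff}\,T}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\sect}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\newcommand{\no}[1]{\medskip\noindent\textbf{#1}~~}

\begin{document}

\begin{center}
{\large\bf A short proof that $K$-theory and traces do not classify\\
$A\T$ algebras with the ideal property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The ideal property of a $C^*$-algebra means that projections generate all of
its closed ideals. Gong, Jiang and Li found two non-isomorphic unital
$\mathcal Z$-stable $A\T$ algebras with this property which have the same
ordered total $K$-theory and the same compatible system of trace spaces of
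corners. We prove their theorem with a simpler pair. Both of our algebras
consist of sequences in one simple $AI$ algebra. The coordinates of each unitary
of the first have bounded exponential length, and an ordinary determinant shows
that this fails in the second. The same argument separates their Hausdorffified
algebraic $K_1$ invariants. We also prove that their Cuntz semigroups agree,
before and after tensoring with $C(\T)$.

\sect{\S1. Introduction}

An $A\T$ algebra is the limit of a sequence of finite direct sums of matrix
algebras over $C(\T)$, where $\T$ is the unit circle. With $[0,1]$ in place of
$\T$ one obtains the $AI$ algebras, which are $A\T$ algebras because $[0,1]$ is
a retract of $\T$. A $C^*$-algebra has the \emph{ideal property} when every
ideal is generated by the projections it contains. (Ideals are always closed
and two-sided.)

Elliott [Ell] classified the $A\T$ algebras of real rank zero by ordered
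$K$-theory. For $AH$ algebras of no dimension growth, Dadarlat and Gong [DG]
treated the real rank zero case by total $K$-theory, and Elliott, Gong and Li
[EGL] treated the simple unital case by $K$-theory and traces. Both classes have
the ideal property, and the invariant $\Inv^0$ (see 2.2) combines the two kinds
of data. Gong, Jiang and Li [GJL1] showed that $\Inv^0$ is incomplete. They
refined it to invariants $\Inv$ and $\Inv'$ (see 2.3), and used $\Inv$ for the
classification in [GJL2]. Our aim is a short proof of their theorem.

\no{Theorem} ([GJL1]){\bf .} {\it There are unital $\mathcal Z$-stable $A\T$
algebras $A$ and $B$ with the ideal property such that
\begin{enumerate}
\item[\rm(1)] $\Inv^0(A)\cong\Inv^0(B)$;
\item[\rm(2)] $A\not\cong B$, and moreover $\Inv(A)\not\cong\Inv(B)$ and
$\Inv'(A)\not\cong\Inv'(B)$;
\item[\rm(3)] $\Cu(A)\cong\Cu(B)$ and
$\Cu(A\otimes C(\T))\cong\Cu(B\otimes C(\T))$.
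\end{enumerate}}

In [GJL1], part (1) is proved by approximate intertwinings. Part (2) is proved
by computing the scaled ordered $K_0$ group and its automorphisms, and then
showing that the Nielsen--Thomsen sequences [NT] of the corners split compatibly
for only one of the two algebras. Part (3) is stated there without proof.
Cantier [Can2] gave a second proof of non-isomorphism for the same pair, by
means of rotation maps and the Hausdorffized unitary Cuntz semigroup, and he
proved that $\Cu(A)\cong\Cu(B)$ for that pair.

We use a different pair. We write down one path of embeddings
$\phi_s:C\to D$, where $C$ has a unique tracial state. The algebra $A$ consists
of the sequences in $D$ which converge to some $\phi_0(c)$, and $B$ consists of
those which are asymptotic to some $(\phi_1(c),\phi_2(c),\dots)$. All the
$\phi_s$ induce exactly the same maps on $K$-theory and on traces, so no
intertwining is needed. Part (2) comes from the compactness of a convergent
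sequence together with its limit. No $K$-group of $A$ or $B$ is computed, and
the Nielsen--Thomsen sequence is not used.

Several ideas are borrowed. The overall design is that of [GJL1]: simple $AI$
ideals accumulate at a simple $A\T$ quotient, the two inductive systems are
homotopic, and in one of them a determinant winds faster and faster. The
unitaries $u\otimes e^{ish}$ in 3.3 are modelled on the examples of
homomorphisms $C(\T)\to C[0,1]\otimes M_{2^\infty}$ in [Can1] and [Can2], which,
as we recall, go back to L.~Robert. Here the twist is applied to a whole
Bunce--Deddens algebra, through its classical embedding in $M_{2^\infty}$. The
algebra $F$ in 3.2 is Goodearl's [Go], the map $\delta$ in 3.6 is a concrete
de la Harpe--Skandalis determinant [dHS], and the count of factors in 3.7 is a
form of Ringrose's exponential length [Ri].

Section 2 recalls the invariants. Section 3 contains the construction and the
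proof of the theorem.

\sect{\S2. The invariant}

\no{2.1.} Let $E$ be a unital $C^*$-algebra. We write
$\underline K(E)=K_*(E)\oplus\bigoplus_{k\ge2}K_*(E,\Z/k\Z)$ for its total
$K$-theory, with the Bockstein operations and the positive cone
$\underline K(E)^+$ of [DG]. The scale $\Sigma E\subset K_0(E)$ is the set of
classes of projections of $E$. We need only the standard facts that the functor
$(\underline K,\underline K^+,\Sigma)$ is homotopy invariant, commutes with
inductive limits, and contains the ordered group $K_0$.

Let $TE$ be the tracial state space, and $\Aff E$ the ordered space of
continuous real affine functions on it. Each such function has the form
$\hat x:\tau\mapsto\tau(x)$ with $x=x^*\in E$ (see [CP]). Let
$\rho:K_0(E)\to\Aff E$ be the usual pairing. For projections $p\le q$ in $E$,
the positive map $\imath_T:\Aff(pEp)\to\Aff(qEq)$ sends $\hat x$ to the function
defined by the same $x$, regarded as an element of $qEq$.

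\no{2.2.} An isomorphism $\Inv^0(A)\cong\Inv^0(B)$ consists of an isomorphism
\[
\alpha:(\underline K(A),\underline K(A)^+,\Sigma A)\longrightarrow
(\underline K(B),\underline K(B)^+,\Sigma B)
\]
and, for all projections $p\in A$, $\bar p\in B$ with $\alpha[p]=[\bar p]$, a
unital linear order isomorphism
$\xi^{p,\bar p}:\Aff(pAp)\to\Aff(\bar pB\bar p)$. For any two such pairs with
$p\le q$ and $\bar p\le\bar q$ one requires
\[
\imath_T\circ\xi^{p,\bar p}=\xi^{q,\bar q}\circ\imath_T. \tag{I}
\]

\no{2.3.} Let $DU(E)$ be the commutator subgroup of the unitary group $U(E)$.
Let $\widetilde{DU}(E)$ be the closed subgroup generated by $DU(E)$ and all
$e^{irp}$, with $r\in\R$ and $p\in E$ a projection. Let $\widetilde{SU}(E)$ be
the closure of the set of unitaries having a positive power in
$\widetilde{DU}(E)$. Put
\[
G(E)=U(E)/\widetilde{SU}(E)\ \text{ for }\Inv,\qquad
G(E)=U(E)/\overline{DU(E)}\ \text{ for }\Inv',
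\]
in both cases with the quotient of the norm metric. For $p\le q$, define
$\imath_*:G(pEp)\to G(qEq)$ by $\imath_*[w]=[w+q-p]$.

An isomorphism for $\Inv$ or $\Inv'$ consists of the data in 2.2 together with
isometric group isomorphisms $\chi^{p,\bar p}:G(pAp)\to G(\bar pB\bar p)$ such
that
\[
\imath_*\circ\chi^{p,\bar p}=\chi^{q,\bar q}\circ\imath_*. \tag{II}
\]
The definition in [GJL1] imposes further conditions relating $\chi$ to $\alpha$
and $\xi$. We will rule out an isomorphism without using them.

\medskip
The following elementary lemma lets us treat the traces of all corners at once.
(For a general comparison of such invariants, see [W].)

\no{Lemma 2.4.} {\it Let $p$ be a projection in a unital $C^*$-algebra $E$, and
suppose that the ideal generated by $p$ has a unit. Then
$\imath_T:\Aff(pEp)\to\Aff E$ is an order isomorphism onto
\[
\{f\in\Aff E:\ |f|\le k\hat p\ \text{ for some }k>0\},
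\]
and it sends $1$ to $\hat p$.}

\begin{proof}
The unit $e$ of the ideal is central in $E$. As $p$ is full in $eE$, we can
write $e=\sum_i a_ia_i^*$, a finite sum with $a_i\in Ep$. Define
$\Gamma:E\to pEp$ by $\Gamma(x)=\sum_i a_i^*xa_i$. For $\sigma\in T(pEp)$, the
positive functional $\sigma\circ\Gamma$ is a trace, because
\[
\sigma(\Gamma(xy))=\sum_{i,j}\sigma\big((a_i^*xa_j)(a_j^*ya_i)\big)
\]
is symmetric in $x$ and $y$. It extends $\sigma$, because
$\sigma(\Gamma(x))=\sigma(xpep)=\sigma(x)$ for $x\in pEp$. Hence $\imath_T$ is
an order embedding. It sends $1$ to $\hat p$, so its range lies in the stated
set.

Conversely, let $|\hat x|\le k\hat p$ and $\tau\in TE$. The positive trace
$\tau((1-e)\,\cdot\,)$ vanishes at $p$, hence at $x$. So
$\tau(\Gamma(x))=\tau(ex)=\tau(x)$, and $\hat x$ is in the range.
\end{proof}

\sect{\S3. The counterexample}

\no{3.1.} Let $\Lambda\subset\T$ be the group of roots of unity of order a power
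of $2$, and let $R=C(\T)\rtimes\Lambda$. Thus $R$ is the universal
$C^*$-algebra generated by a unitary $u$ and a unitary representation
$(v_g)_{g\in\Lambda}$ with
\[
v_guv_g^*=gu. \tag{3.A}
\]
Equivalently, $R$ is the crossed product of $C^*(\Lambda)$ by the dyadic
odometer, that is, the Bunce--Deddens algebra of type $2^\infty$. It is a simple
unital $A\T$ algebra of real rank zero with a unique tracial state
(see [Dav, Chapters V and VIII]).

Represent $R$ on $L^2(\T)$ by $(u\eta)(z)=z\eta(z)$ and
$(v_g\eta)(z)=\eta(gz)$. Let $P_j$ be multiplication by the indicator function
of the arc $\{e^{2\pi ix}:0\le x<2^{-j}\}$. As $g$ and $g'$ run through the
$2^j$-th roots of unity, the operators $v_gP_jv_{g'}^*$ are matrix units for a
unital subalgebra $W_j\cong M_{2^j}$, and $W_j\subset W_{j+1}$. The UHF algebra
$W=\overline{\bigcup_jW_j}$ contains every $v_g$. It also contains $u$, which is
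a uniform limit of dyadic step functions. Hence $R\subset W$.

\no{3.2.} Fix a dense sequence $(t_j)_{j\ge1}$ in $[0,1]$. Let $F$ be the
inductive limit of the algebras $F_j=M_{(j!)^2}(C[0,1])$, $j\ge1$, under the
unital embeddings
\[
F_j\longrightarrow F_{j+1},\qquad
f\longmapsto\mathrm{diag}(\underbrace{f,\dots,f}_{j(j+2)},f(t_j)).
\]
If $0\ne f\in F_j$, then $f(t_l)\ne0$ for some $l\ge j$, so the image of $f$ in
$F_{l+1}$ vanishes nowhere and is full. Thus $F$ is simple. Set
\[
C=R\otimes W,\qquad D=W\otimes F\otimes W.
\]
(The last factor $W$ serves only to give $\mathcal Z$-stability.) Like $R$, the
algebra $C$ is a simple unital $A\T$ algebra of real rank zero with a unique
tracial state. The algebra $D$ is a simple unital $AI$ algebra: it is the
closure of the union of the subalgebras
\[
D_j=W_j\otimes F_j\otimes W_j\cong M_{m_j}(C[0,1]),\qquad m_j=4^j(j!)^2.
\]
In particular $D$ has a faithful tracial state. The group $U(D)$ is connected,
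since it has the dense connected subgroup $\bigcup_jU(D_j)$.

\no{3.3.} Let $h\in F_1=C[0,1]$ be the function $h(t)=2t$. For $s\in\R$, the
unitaries $u\otimes e^{ish}$ and $v_g\otimes1$ of $W\otimes F$ satisfy (3.A).
So there is a unital homomorphism
\[
\psi_s:R\to W\otimes F,\qquad
\psi_s(u)=u\otimes e^{ish},\quad\psi_s(v_g)=v_g\otimes1.
\]
Put $\phi_s=\psi_s\otimes\mathrm{id}_W:C\to D$. These maps are isometric, since
$C$ is simple, and they form a point-norm continuous path.

Let $\ell^\infty(D)$ and $c_0(D)$ denote the bounded and the null sequences
$(x_n)_{n\ge1}$ in $D$. Define two unital $C^*$-subalgebras of $\ell^\infty(D)$:
\begin{align*}
A&=c_0(D)+\{(\phi_0(c),\phi_0(c),\phi_0(c),\dots):c\in C\},\\
B&=c_0(D)+\{(\phi_1(c),\phi_2(c),\phi_3(c),\dots):c\in C\}.
\end{align*}
In both algebras, $e_n$ denotes the central projection with $1$ in the $n$-th
place and $0$ elsewhere.

\no{3.4.} Let $E$ be $A$ or $B$, and accordingly let $s_n=0$ or $s_n=n$. The
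sequences of the form
$(d_1,\dots,d_N,\phi_{s_{N+1}}(c),\phi_{s_{N+2}}(c),\dots)$ make up a copy of
$D^N\oplus C$, and these copies have dense union in $E$. So $E$ is the limit of
the system
\[
D^{N-1}\oplus C\longrightarrow D^N\oplus C,\qquad
(d,c)\longmapsto(d,\phi_{s_N}(c),c). \tag{3.B}
\]
An inductive limit of a sequence of $A\T$ algebras is an $A\T$ algebra
[LR, Proposition~2]. Hence $E$ is an $A\T$ algebra.

Let $J$ be an ideal of $E$. Since $D$ is simple, each $e_nJ$ is $0$ or $e_nE$.
If $J\subset c_0(D)$, then $J$ is generated by the $e_n$ which it contains.
Otherwise $J$ maps onto the simple algebra $E/c_0(D)\cong C$, so it contains an
element $x$ with $x_n\to1$. For large $N$ the projection $f=1-e_1-\dots-e_N$
satisfies $\|fx-f\|<1$, so $f\in J$. Then $J$ is the sum of $fE$ and some of
$e_1E,\dots,e_NE$, and so $J$ is unital.

Thus $E$ has the ideal property. Moreover, every projection of $E$ generates a
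unital ideal, because a projection in $c_0(D)$ has only finitely many nonzero
coordinates.

\no{Proposition 3.5.} $\Inv^0(A)\cong\Inv^0(B)$.

\begin{proof}
The maps $\phi_s$ are homotopic, so the two systems (3.B) induce the same
inductive system on $(\underline K,\underline K^+,\Sigma)$. This gives
$\alpha$. Since $C$ has only one tracial state, they also induce the same
inverse system of tracial state spaces, whose limit is both $TA$ and $TB$. This
gives a unital order isomorphism $\xi:\Aff A\to\Aff B$. Both $\alpha$ and $\xi$
come from the identity at each finite stage, so $\xi\circ\rho=\rho\circ\alpha$
on $K_0(A)$.

By Lemma 2.4 and 3.4, we may regard each $\Aff(pAp)$ as a subspace of $\Aff A$,
and likewise for $B$. The maps $\imath_T$ then become inclusions. If
$\alpha[p]=[\bar p]$, then $\xi(\rho[p])=\rho[\bar p]$. By the description of
the subspaces in Lemma 2.4, $\xi$ restricts to a unital order isomorphism
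$\xi^{p,\bar p}:\Aff(pAp)\to\Aff(\bar pB\bar p)$. Being restrictions of one map,
these satisfy (I).
\end{proof}

\no{Lemma 3.6.} {\it There is a continuous group homomorphism
$\delta:U(D)\to\R$ such that
\begin{enumerate}
\item[\rm(a)] $|\delta(w)|\le3\|w-1\|$ whenever $\|w-1\|<1$;
\item[\rm(b)] $\delta$ vanishes on $\widetilde{SU}(D)$;
\item[\rm(c)] $\delta(\phi_s(u\otimes1))=s$ for all $s\in\R$.
\end{enumerate}}

\begin{proof}
For $w\in U(D_j)$ write $\det w(t)=e^{i\theta(t)}$ with $\theta:[0,1]\to\R$
continuous, and put
\[
\delta(w)=\frac{j}{j+1}\cdot\frac{\theta(1)-\theta(0)}{m_j}.
\]
On passing to $D_{j+1}$, the difference $\theta(1)-\theta(0)$ is multiplied by
$4j(j+2)$ and the matrix size by $4(j+1)^2$. Since
$\frac{j+1}{j+2}\cdot\frac{j(j+2)}{(j+1)^2}=\frac{j}{j+1}$, we obtain a well
defined homomorphism on $\bigcup_jU(D_j)$.

If $w\in U(D_j)$ and $\|w-1\|<1$, then $w=e^{ia}$ with $a=a^*\in D_j$ and
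$\|a\|\le\frac\pi3\|w-1\|$. Taking $\theta(t)=\mathrm{Tr}\,a(t)$ gives
$|\delta(w)|\le2\|a\|\le3\|w-1\|$. Hence $\delta$ is uniformly continuous, and
it extends to a continuous homomorphism on $U(D)$ satisfying (a).

If $p\in D_j$ is a projection, then $\det e^{irp(t)}$ does not depend on $t$, so
$\delta(e^{irp})=0$. Every projection of $D$ is a limit of such projections.
Since $\delta$ is continuous and $\R$ is abelian and torsion free, (b) follows.

Finally,
$\phi_s(u\otimes1)=(u\otimes1\otimes1)(1\otimes e^{ish}\otimes1)$. The first
factor is a limit of unitaries from the algebras $W_j\otimes1\otimes1$. These
are constant functions of $t$, so $\delta$ vanishes on it. The second factor is
the function $t\mapsto e^{2ist}1_4$ in $D_1$, on which $\delta$ takes the value
$\frac12\cdot\frac{8s}4=s$.
\end{proof}

\no{3.7.} Call a unitary $x$ \emph{short} if $\|x-1\|<1$. Let $V_k\subset U(D)$
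be the set of products of $k$ short unitaries. The sets $V_k$ are open and
increasing. Their union is an open subgroup of the connected group $U(D)$, so it
is all of $U(D)$. If $w\in U(A)$, then $(w_n)$ converges in $U(D)$. By
compactness,
\[
\text{for each $w\in U(A)$ there is a $k$ such that $w_n\in V_k$ for all $n$.}
\tag{$*$}
\]
On the other hand, $|\delta|\le3k$ on $V_k$, while the unitary
\[
b=\big(\phi_n(u\otimes1)\big)_{n\ge1}\in B
\]
has $\delta(b_n)=n$. So $(*)$ fails for $B$. The ideals $e_nA$ and $e_nB$ are
exactly the minimal nonzero ideals of $A$ and $B$. An isomorphism would match
them in some order and would therefore preserve $(*)$. Hence $A\not\cong B$.

\no{3.8.} The same argument applies to $\Inv$ and $\Inv'$. Suppose that $\alpha$
and maps $\chi^{p,\bar p}$ as in 2.3 exist, for either choice of $G$. Since
$[1]$ is the largest element of the scale, $\alpha[1]=[1]$. Write
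$\chi=\chi^{1,1}:G(A)\to G(B)$. Choose $w\in U(A)$ with $\chi[w]=[b]$, and choose
$k$ for $w$ as in $(*)$. Fix $n>3k$. The $n$-th coordinate map sends
$\widetilde{SU}(B)$ into $\widetilde{SU}(D)$, so by 3.6(b) the formula
$\delta_n[y]=\delta(y_n)$ defines a homomorphism $\delta_n:G(B)\to\R$.

Take a projection $p\in A$ with $\alpha[p]=[e_n]$. As $[e_n]\ne0$, there is an
$m$ with $p_m\ne0$. Take a projection $q\in B$ with $\alpha[1-e_m]=[q]$. We
claim that $q_n=0$. If not, then $e_n$ lies in the ideal generated by $q$, so
$[e_n]\le l[q]$ for some positive integer $l$, and hence $[p]\le l[1-e_m]$.
Applying a faithful trace of $D$ in the $m$-th coordinate gives $p_m=0$, a
contradiction.

Since $w_m\in V_k$, we can write $w=w'x^{(1)}\cdots x^{(k)}$. Here $w'$ is $w$
with its $m$-th coordinate replaced by $1$, and each $x^{(i)}$ is a short
unitary of $A$ equal to $1$ outside the $m$-th coordinate. The class $[w']$ lies
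in $\imath_*G((1-e_m)A)$, so (II) gives $\chi[w']\in\imath_*G(qBq)$. As $q_n=0$,
we get $\delta_n(\chi[w'])=0$. Since $\chi$ is isometric, each $\chi[x^{(i)}]$
has a short representative, so $|\delta_n(\chi[x^{(i)}])|\le3$ by 3.6(a).
Therefore
\[
n=\delta_n[b]=\delta_n(\chi[w])\le3k,
\]
contrary to the choice of $n$. This proves part (2) of the theorem.

\no{3.9.} Each algebra in (3.B) has a last tensor factor $W$, on which the
connecting maps act as the identity. So $W$ is a tensor factor of both $A$ and
$B$. Since $W\cong W\otimes\mathcal Z$ (see [JS]), both algebras are
$\mathcal Z$-stable.

It remains to prove part (3). The functor $\Cu$ preserves sequential inductive
limits [CEI] and finite direct sums. By (3.B), it suffices to show that
$\Cu(\phi_s)$ and $\Cu(\phi_s\otimes\mathrm{id}_{C(\T)})$ do not depend on $s$.

As $C$ has real rank zero, each element of $\Cu(C)$ is the supremum of an
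increasing sequence of classes of projections [CEI]. The maps $\Cu(\phi_s)$
preserve such suprema, and they agree on classes of projections by homotopy. So
they are all equal.

For the second family we use [APS, Theorem 3.4]. It implies that if $D$ is
separable, has stable rank one, and has $K_1(J)=0$ for every ideal $J$, then a
class $[a]\in\Cu(C(\T,D))$ is determined by the function
$z\mapsto[a(z)]\in\Cu(D)$. Our simple $AI$ algebra $D$ satisfies these
hypotheses. For positive $a\in C(\T,C\otimes\mathcal K)$, the function attached
to the image of $[a]$ is $z\mapsto\Cu(\phi_s)[a(z)]$, which we have just shown
to be independent of $s$. This completes the proof of the theorem. \qed

\end{document}
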